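\documentclass[11pt]{article}
\usepackage{latexsym,amsfonts,amsmath}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Graphs with no odd hole or no long hole have chromatic number
quasi-polynomial in $\omega$ and $\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gy\'arf\'as' three conjectures on holes are now theorems, but the published proofs bound the
chromatic number by functions that are at least doubly exponential in the clique number.
We show that quasi-polynomial bounds hold if we allow a mild dependence on the number of vertices.
Let $G$ have $n\ge 2$ vertices and no clique of size more than $k\ge 2$, and let $\ell\ge 3$. Then:
\begin{itemize}
\item if $G$ has no odd hole, its chromatic number is at most $(k\log n)^{O(\log k)}$;
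\item if $G$ has no hole of length more than $\ell$, its chromatic number is at most
$(k\log n)^{O(\ell^2\log k)}$;
\item if $G$ has no $5$-hole and no odd hole of length more than $\ell$, its chromatic number is
at most $(k\ell\log n)^{O(\log^2 k)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Graphs here are finite and simple, and logarithms are to base two. A {\em hole} is an induced cycle
with at least four edges, and it is {\em odd} if it has an odd number of edges. We write $\chi(G)$,
$\omega(G)$ and $\alpha(G)$ for the chromatic number, clique number and stability number of $G$.
The following three statements were conjectured by Gy\'arf\'as~\cite{gyarfas}.

\begin{thm}\label{known}
For all $k,\ell$, a graph $G$ with $\omega(G)\le k$ has chromatic number bounded by a function of
$k,\ell$ if it has no odd hole; or if it has no hole of length more than $\ell$; or if it has no odd
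hole of length more than $\ell$.
\end{thm}

Scott and Seymour~\cite{oddholes} proved the first, with the bound $2^{2^{k+2}}$. Chudnovsky, Scott
and Seymour~\cite{threesteps} settled some cases of the other two, including the bound
$(2\ell-2)^{2^k}$ for graphs with no $5$-hole and no hole of length more than $\ell$. The second and
third were then proved in full in~\cite{longholes} and~\cite{longoddholes}, with much larger bounds.

The main remaining question is how fast these functions really grow (see the survey~\cite{survey}).
A conjecture of Ho\`ang and McDiarmid~\cite{hm} would give $\chi(G)\le 2^{k-1}$ for graphs with no
odd hole, and the truth for these graphs may be polynomial in $k$. Good bounds are known under
stronger hypotheses. For graphs with no induced five-vertex path, Scott, Seymour and
Spirkl~\cite{sss} proved a quasi-polynomial bound and Nguyen~\cite{nguyen} a polynomial one; and
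Huang, Zhou and Zhou~\cite{hzz} proved a quasi-polynomial bound for the six-vertex path.

We obtain quasi-polynomial bounds for excluding holes, at the price of a dependence on $\log n$.
(Bierbaumer and Buci\'c~\cite{bb} recently made a similar relaxation of the Gy\'arf\'as--Sumner
conjecture.) In the next three statements, $n,k\ge 2$ and $\ell\ge 3$ are integers, and $G$ is an
$n$-vertex graph with $\omega(G)\le k$. The first is our main result.

\begin{thm}\label{main}
If $G$ has no odd hole, then $\chi(G)\le (k\log n)^{140\log k}$.
\end{thm}

\begin{thm}\label{mainlongodd}
If $G$ has no $5$-hole and no odd hole of length more than $\ell$, then
$\chi(G)\le (k\ell\log n)^{300\log^2 k}$.
\end{thm}

\begin{thm}\label{mainlong}
If $G$ has no hole of length more than $\ell$, then $\chi(G)\le (k\log n)^{16\ell^2\log k}$.
\end{thm}

Thus graphs with no odd hole have chromatic number $k^{O(\log k+\log\log n)}$, and for fixed $\ell$
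so do graphs with no hole of length more than $\ell$. This is quasi-polynomial in $k$ whenever $n$ is
at most exponential in a power of $k$, and it is subexponential in $k$ until $n$ is nearly doubly
exponential. For instance, \ref{main} immediately gives:

\begin{thm}\label{hmcor}
For all sufficiently large $k$, every graph $G$ with no odd hole, with $\omega(G)\le k$, and with at
most $2^{2^{k/(200\log k)}}$ vertices satisfies $\chi(G)\le 2^{k-1}$.
\end{thm}

We have not been able to eliminate $n$. So our results do not imply \ref{known}, and they settle
neither the Ho\`ang--McDiarmid conjecture nor the existence of a polynomial bound.

The proofs of \ref{known} compare $G$ with its induced subgraphs of clique number $k-1$, and this
gives an exponential bound even if only a constant factor is lost at each step. Like the authors
of~\cite{sss}, we compare $G$ with its induced subgraphs of clique number at most $k/2$. If $G$ is
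much harder to colour than all of these, then it has an induced subgraph $H$ that is an expander and
has only very small stable sets. To prove \ref{main} we show:
\begin{itemize}
\item since there is no $5$-hole, each vertex has only a few non-neighbours with which it shares a
set of neighbours that is hard to colour, and consequently few vertices of $H$ have large degree;
\item since there is no odd hole, a set dominated by a ball of small radius is not much harder to
colour than the part of it dominated by some one vertex of the ball; and
\item these two facts yield a small cutset in $H$, which is impossible in an expander.
\end{itemize}
We prove the first and third of these in sections \ref{sec:linked} and \ref{sec:tame}, treating the
second as a hypothesis, ``tameness''. Then \ref{main} follows from one application of the resulting
theorem, and \ref{mainlongodd} from two. The proof of \ref{mainlong} is easier, and comes last.

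The only substantial result we assume is the strong perfect graph theorem~\cite{spgt}: if neither $G$
nor its complement has an odd hole, then $\chi(G)=\omega(G)$.

\section{The Hall ratio}

Until the end of the paper we fix integers $\lambda\ge 2$ and $\ell\ge 3$, and set
$$m=400\lambda^2,\qquad r=m\lambda,\qquad s=\ell+2r.$$
{\em All graphs are assumed to have fewer than $2^\lambda$ vertices.} To deduce the results of the
introduction we will take $\lambda=\lfloor\log n\rfloor+1\le 2\log n$.

For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let
$N[X]=X\cup N(X)$; we use the same notation for single vertices and for paths. Disjoint sets are
{\em complete} if all edges between them are present, and {\em anticomplete} if none are. We write
$\alpha(X),\omega(X)$ for $\alpha(G[X]),\omega(G[X])$.

The {\em Hall ratio} $\rho(X)$ is the maximum of $|Y|/\alpha(Y)$ over nonempty $Y\subseteq X$, with
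$\rho(\emptyset)=0$ and $\rho(G)=\rho(V(G))$. It is monotone, and satisfies
$$\rho(X\cup X')\le\rho(X)+\rho(X')\quad\mbox{and}\quad |X|\le\rho(X)\alpha(G).$$
By repeatedly removing a largest stable set, we see that if $G$ has $n\ge 2$ vertices then
$$\chi(G)\le\rho(G)\ln n+1\le 2\rho(G)\log n.$$
So it is enough to bound $\rho(G)$.

For an integer $k\ge 2$ and a real number $c\ge 1$, we call $G$ a {\em $(k,c)$-graph} if
$\omega(G)\le k$, and $\rho(X)\le c$ for every $X\subseteq V(G)$ with $\omega(X)\le k/2$. Induced
subgraphs of $(k,c)$-graphs are $(k,c)$-graphs.

\begin{thm}\label{halve}
Let $R\ge 1$, and let $G$ be non-null with $\omega(G)\le k$. Suppose that $\rho(H)\le Rc$ whenever an
induced subgraph $H$ of $G$ is a $(k',c)$-graph with $k'\le k$. Then $\rho(G)\le R^{\log k}$.
\end{thm}
\Proof We show by induction on $k'=\omega(H)$ that $\rho(H)\le R^{\log k'}$ for every non-null induced
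subgraph $H$. This is clear if $k'=1$. Otherwise $H$ is a $(k',R^{\log(k'/2)})$-graph by the inductive
hypothesis, and the claim follows. This proves \ref{halve}.~\bbox

We also need a standard sampling argument, like that of Valiant and Vazirani~\cite{vv}.

\begin{thm}\label{unique}
Let $A,Y$ be finite sets with $|A|<2^\lambda$. For each $y\in Y$ let
$\emptyset\ne S'(y)\subseteq S(y)\subseteq A$, where $|S'(y)|\ge|S(y)|/2$. Then there exists
$B\subseteq A$ such that for at least $|Y|/(12\lambda)$ members $y\in Y$, the set $S(y)\cap B$ has
exactly one element, and that element is in $S'(y)$.
\end{thm}
\Proof For some $i\in\{1,\ldots,\lambda\}$, at least $|Y|/\lambda$ members $y\in Y$ satisfy
$2^{i-1}\le|S(y)|<2^i$. Put each element of $A$ into $B$ independently with probability $p=2^{-i}$.
Each such $y$ has the desired property with probability
$$|S'(y)|\,p\,(1-p)^{|S(y)|-1}\ge (1-p)^{1/p-1}/4\ge 1/(4e)>1/12.$$
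Taking expectations proves \ref{unique}.~\bbox

\section{Expanders and lollipops}

A non-null graph $H$ is an {\em expander} if for all anticomplete $P,Q\subseteq V(H)$, at least
$\min(|P|,|Q|)/\lambda$ vertices lie outside $P\cup Q$. The number of vertices of a graph named $H$
is always denoted by $h$. We find expanders by the method of Koml\'os and Szemer\'edi~\cite{ks}, with
the Hall ratio in place of average degree.

\begin{thm}\label{expander}
Every non-null graph $G$ has an induced subgraph $H$ that is an expander, with
$h\ge\rho(G)\alpha(H)/2$.
\end{thm}
\Proof Let $\theta=1-1/\lambda$, and choose a non-null induced subgraph $H$ with
$\mu=h^\theta/\alpha(H)$ maximum. Since $x^\theta\ge x/2$ for $1\le x\le 2^\lambda$, we have
$h/\alpha(H)\ge\mu\ge\rho(G)/2$. Let $P,Q\subseteq V(H)$ be anticomplete, of sizes $p,q$ where
$1\le p\le q$. Then
$$p^\theta+q^\theta\le\mu(\alpha(P)+\alpha(Q))\le h^\theta\le q^\theta+\theta q^{\theta-1}(h-q),$$
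the last by concavity. Since $p^\theta\ge pq^{\theta-1}$, it follows that $p\le\theta(h-q)$, and so
$h-p-q\ge p/\lambda$. This proves \ref{expander}.~\bbox

Each time we use an expander, we will finish by contradicting the following.

\begin{thm}\label{boundary}
If $H$ is an expander and $A\subseteq V(H)$ with $h/2\le|A|\le h-h/(16\lambda)$, then $|N(A)|>12h/m$.
\end{thm}
\Proof If $|N(A)|<h/(32\lambda^2)$, then at least $h/(32\lambda)$ vertices lie outside $N[A]$, and
these are anticomplete to $A$, contradicting that $H$ is an expander. So
$|N(A)|\ge h/(32\lambda^2)>12h/m$. This proves \ref{boundary}.~\bbox

A {\em $d$-ball} with {\em centre} $z$ is a set $A$ of vertices such that each of them is joined to
$z$ by a path of length less than $d$ with all its vertices in $A$. Order $A$ by distance from $z$ in
the subgraph induced on $A$, breaking ties arbitrarily; we call the nonempty initial segments of this
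order {\em segments} of $A$. They are also $d$-balls with centre $z$. The next proof is the
ball-growing argument of Awerbuch~\cite{awerbuch}.

\begin{thm}\label{ball}
Let $H$ be an expander, and let $Z\subseteq V(H)$ with $|Z|\le h/(5\lambda)$. Then there is an
$r$-ball $A$ disjoint from $Z$, with $|A|>h/2$ and $|N(A)\setminus Z|\le h/m$.
\end{thm}
\Proof Delete $Z$, and repeat the following until no vertex remains. Choose a vertex, and let $L_i$ be
the set of vertices at distance $i$ from it in the current graph. Choose $i$ minimum with
$|L_{i+1}|\le|L_0\cup\cdots\cup L_i|/m$. Then $(1+1/m)^i\le h<2^\lambda$, so $i<r$. Record the
$r$-ball $L_0\cup\cdots\cup L_i$, and delete it and $L_{i+1}$.

The recorded balls are pairwise anticomplete, and at most $h/m$ vertices outside $Z$ belong to none of
them. So it suffices to show that one has size more than $h/2$. Suppose not. Fewer than
$h/(4\lambda)\le h/8$ vertices of $H$ belong to none of the balls. Hence the union $P$ of some of them
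has size between $h/4$ and $h/2$, and the union $Q$ of the others has size at least $h/4$. This
contradicts that $H$ is an expander, and proves \ref{ball}.~\bbox

A vertex $v$ of $H$ is {\em light} if $|N[v]|\le h/(ms)$, and {\em heavy} otherwise. If $h\ge 2ms$,
then heavy vertices have degree at least $h/(2ms)$. Also, a ball consisting of more than $h/2$ light
vertices has a segment $A$ with
$$h/(16\lambda)\le|N[A]|\le h/(16\lambda)+h/m,$$
namely the smallest that satisfies the first inequality. We call this its {\em small segment}.

Adapting a term from~\cite{threesteps}, we call $(A,T)$ a {\em lollipop} if $A$ is an $r$-ball, and $T$
is an induced path disjoint from $A$, with length at least $\ell$ and at most $s$ vertices, whose last
vertex and no other has a neighbour in $A$. We obtain one by a form of Gy\'arf\'as' path
argument~\cite{gyarfas}.

\begin{thm}\label{lollipop}
Let $H$ be an expander, and let $Z,W\subseteq V(H)$ with $|Z\cup W|\le h/(8\lambda)$. Suppose that $Z$
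contains all heavy vertices, and that $W$ meets an $r$-ball $A_0$ disjoint from $Z$ with $|A_0|>h/2$.
Then there is a lollipop $(A,T)$ in $H\setminus Z$ such that
\begin{itemize}
\item the first vertex of $T$ is the unique vertex of $A\cup V(T)$ in $W$;
\item $|A|>h/2$; and
\item at most $h/m$ vertices of $N(A)$ lie outside $Z\cup W\cup N[T]$.
\end{itemize}
\end{thm}
\Proof Say $(A,T)$ is {\em good} if it has all these properties, except perhaps for the two conditions
on the length of $T$. Apply \ref{ball} to $Z\cup W$, obtaining $A$. Since $A_0$ meets both $W$ and $A$,
a shortest path of $H\setminus Z$ from $W$ to $A$ has length less than $2r$. Deleting its last vertex
gives a path $T$ such that $(A,T)$ is good.

Now suppose that $(A,T)$ is good and $T$ has length less than $\ell$, and let $t$ be its last vertex.
Then $|N[T]|\le h/m$, so we may apply \ref{ball} to $Z\cup W\cup N[T]$, obtaining $A'$. Since $A$ meets
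$A'$, there is a shortest path $P$ from $t$ to $A'$ with interior in $A$; its length is at least two
and less than $2r$. Delete the last vertex of $P$ and append the rest to $T$, forming $T'$. Then
$(A',T')$ is good, and the length of the path has increased by at least one and at most $2r-2$. We
repeat this until the length is at least $\ell$. This proves \ref{lollipop}.~\bbox

\section{Linked vertices}\label{sec:linked}

Two vertices $u,v$ of a $(k,c)$-graph are {\em linked} if they are distinct and nonadjacent, and
$\rho(N(u)\cap N(v))>kc$. The next result, the only place where we use that there is no $5$-hole,
says that linked pairs are rare.

\begin{thm}\label{linked}
Let $G$ be a $(k,c)$-graph with no $5$-hole, and let $v\in V(G)$. Then the set of vertices linked to
$v$ has Hall ratio at most $c$.
\end{thm}
\Proof Suppose not. Then there is a clique $Q$ of vertices linked to $v$, with $|Q|>k/2$. For $q\in Q$
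let $L(q)=N(q)\cap N(v)$.

Let $q,q'\in Q$ be distinct. If $x\in L(q)\setminus L(q')$ and $x'\in L(q')\setminus L(q)$ are
nonadjacent, then $v,x,q,q',x'$ induce a $5$-hole. So these two sets are complete, and hence one of
them has clique number at most $k/2$, and Hall ratio at most $c$. Since every tournament has a directed
Hamilton path, we can therefore write $Q=\{q_1,\ldots,q_j\}$ so that
$\rho(L(q_i)\setminus L(q_{i+1}))\le c$ for $1\le i<j$.

Every vertex of $L(q_1)$ either belongs to one of these $j-1$ sets or is complete to $Q$. The set of
vertices complete to $Q$ has clique number less than $k/2$, and so has Hall ratio at most $c$. Thus
$\rho(L(q_1))\le jc\le kc$, contradicting that $q_1$ is linked to $v$. This proves \ref{linked}.~\bbox

This allows us to imitate an argument of Gy\'arf\'as, Hubenko and Solymosi~\cite{ghs} for graphs with
no $4$-hole.

\begin{thm}\label{degrees}
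Let $H$ be a non-null $(k,c)$-graph with no $5$-hole, and let $q\ge 2$ be an integer. Then at most
$q^2kc\,\alpha(H)$ vertices have degree at least $2h/q$.
\end{thm}
\Proof Let $d=kc\,\alpha(H)$; we may assume that $h>q^2d$. Let $U$ be the set of vertices with degree
at least $2h/q$, and choose $I\subseteq U$ of maximum size such that no two of its members are adjacent
or linked. Any two members of $I$ have at most $d$ common neighbours. Hence $|I|<q$, since otherwise
the neighbour sets of $q$ of them would cover at least $2h-\binom q2 d>h$ vertices.

Every vertex in $U\setminus I$ is adjacent or linked to a member of $I$. By \ref{linked}, at most
$(q-1)d$ are linked to a member of $I$; and at most $\binom{q-1}{2}d$ have two or more neighbours in
$I$. Partition the others into sets $U_v\;(v\in I)$ according to their neighbour in $I$. Any two
vertices in $U_v$ are adjacent or linked, because otherwise we could enlarge $I$ by exchanging $v$ for
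them. So if $Q$ is a maximal clique of $H[U_v]$, every vertex in $U_v\setminus Q$ is linked to a vertex
of $Q$, and \ref{linked} gives $|U_v|\le k+d\le 2d$. Consequently
$$|U|\le (q-1)(1+d+2d)+\binom{q-1}{2}d\le (q-1)(q+6)d/2\le q^2d.$$
This proves \ref{degrees}.~\bbox

\section{Tame graphs}\label{sec:tame}

A {\em coloured graph} is a graph together with a proper colouring, with any number of colours. (The
colouring only matters in section~\ref{sec:longodd}; for \ref{main} we may give all vertices different
colours.) A {\em stick} in a coloured graph $G$ is an induced path $T$, with length at least $\ell$ and
at most $s$ vertices, such that the colour of its first vertex $t_0$ appears nowhere else in $T$. Its
last vertex is its {\em tip}. We obtain $G_T$ from $G$ by deleting all vertices with the colour of
$t_0$, all vertices of $T$ except the tip, and all neighbours of the latter vertices except the tip.

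For $K\ge 1$, we say that $G$ is {\em $K$-tame} if
$$\rho(Y)\le K\max_{b\in A}\rho(N(b)\cap Y)$$
for every stick $T$, every $s$-ball $A$ of $G_T$ with centre the tip of $T$, and every
$Y\subseteq N(A)\cap V(G_T)$. Induced subgraphs of $K$-tame graphs are $K$-tame. The goal of this
section is to prove:

\begin{thm}\label{tame}
Let $k\ge 2$, and let $G$ be a $K$-tame coloured graph with no $5$-hole and with $\omega(G)\le k$. Then
$\rho(G)\le(4mskK)^{3\log k}$.
\end{thm}

We start by putting \ref{lollipop} into a convenient form.

\begin{thm}\label{stick}
Let $H$ be a coloured expander with $\alpha(H)\le h/m$, and let $Z\subseteq V(H)$ contain all heavy
vertices, with $|Z|\le h/(10\lambda)$. Then there is a stick $T$, and a $2r$-ball $A$ of $H_T$ with
centre the tip of $T$ and disjoint from $Z$, such that
$$|A|>h/2,\qquad |V(H)\setminus V(H_T)|\le 2h/m,\qquad |N(A)\setminus Z|\le 3h/m.$$
\end{thm}
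\Proof Apply \ref{ball} to $Z$, and let $W$ be a colour class that meets the resulting ball. Then
$|W|\le h/m$, so we may apply \ref{lollipop}, obtaining $(A',T)$. Now $T$ is a stick and
$|N[T]|\le h/m$, and we may take $A$ to consist of $A'$ and the tip of $T$. This proves
\ref{stick}.~\bbox

\begin{thm}\label{local}
Let $G$ be $K$-tame, and let $t\ge 1$ be such that $\rho(N(v))\le t$ for every vertex $v$. Then
$\rho(G)\le 4msKt$.
\end{thm}
\Proof Suppose not. By \ref{expander}, some induced subgraph $H$ is an expander with
$h>2msKt\,\alpha(H)$; we work in $H$. Every vertex $v$ satisfies $|N[v]|\le 2t\alpha(H)$, and so is
light. Apply \ref{stick} with $Z=\emptyset$, obtaining a stick $T$ and a ball, and let $A$ be the
segment of this ball with $\lfloor h/2\rfloor+1$ vertices. Since $H$ is $K$-tame,
$|N(A)\cap V(H_T)|\le Kt\,\alpha(H)\le h/m$. Hence $|N(A)|\le 3h/m$, contrary to \ref{boundary}. This
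proves \ref{local}.~\bbox

Next we extend \ref{linked} from a single vertex to a ball.

\begin{thm}\label{linkedball}
Let $G$ be a $K$-tame $(k,c)$-graph with no $5$-hole, and let $M=4mskK$. Let $T$ be a stick, and let
$A$ be a $2r$-ball of $G_T$ with centre the tip of $T$. Taking all neighbourhoods in $G_T$, let $D$ be
the set of $y\in V(G_T)\setminus N[A]$ such that $\rho(N(b)\cap N(y))>(k+\lambda)c$ for some $b\in A$.
Then $\rho(D)\le M^2c$.
\end{thm}
\Proof We work in $G_T$. For $y\in D$ and $0\le i\le\lambda$, let $S_i(y)$ be the set of $b\in A$ with
$\rho(N(b)\cap N(y))>(k+i)c$. These sets decrease with $i$, and $S_\lambda(y)\ne\emptyset$, and
$|S_0(y)|<2^\lambda$. So for each $y\in D$ there exists $i<\lambda$ with $|S_{i+1}(y)|\ge|S_i(y)|/2$.

Let $Y_0\subseteq D$ be nonempty. One value of $i$ works for at least $|Y_0|/\lambda$ members of $Y_0$.
So by \ref{unique} there exist $B\subseteq A$, and $Y\subseteq Y_0$ with $|Y|\ge|Y_0|/(12\lambda^2)$,
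such that for each $y\in Y$, the set $S_i(y)\cap B$ has a unique element $b(y)$, and
$b(y)\in S_{i+1}(y)$.

\Claim{1}{$\rho(N(u)\cap Y)\le 2Kkc$ for each $u\in Y$.}
The vertices $y\in Y$ with $b(y)=b(u)$ are linked to $b(u)$, so by \ref{linked} they form a set with
Hall ratio at most $c$. Let $X$ be the set of $y\in N(u)\cap Y$ with $b(y)\ne b(u)$. For $y\in X$ we
have
$$\rho(N(b(y))\cap N(y))>(k+i+1)c\quad\mbox{and}\quad\rho(N(b(y))\cap N(u))\le(k+i)c.$$
Hence by \ref{linked}, some common neighbour $w(y)$ of $b(y)$ and $y$ is neither adjacent nor linked to
$u$. Since $w(y)$ has a neighbour in $A$, it is not in $Y$. In particular it is different from $u$, and
so $\rho(N(w(y))\cap X)\le kc$.

Adding all the vertices $w(y)\;(y\in X)$ to $A$ gives an $s$-ball $A'$ with the same centre, and
$X\subseteq N(A')$. No vertex of $A$ has a neighbour in $X$, so tameness implies that
$\rho(X)\le Kkc$. This proves (1).

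\bigskip
By (1) and \ref{local} applied to $G[Y]$, we have $\rho(Y)\le 8msK^2kc$. Therefore
$$|Y_0|\le 96\lambda^2msK^2kc\,\alpha(Y_0)\le M^2c\,\alpha(Y_0).$$
This proves \ref{linkedball}.~\bbox

\noindent{\bf Proof of \ref{tame}.}\ \ Let $M=4mskK$. Since $M$ increases with $k$, it suffices by
\ref{halve} to show that every $K$-tame $(k,c)$-graph with no $5$-hole has Hall ratio at most $M^3c$.
Suppose not. By \ref{expander}, and since $M\ge 2m$, there is such a graph $H$ that is an expander,
with $h>mM^2c\,\alpha(H)$. Thus:

\Claim{1}{Every subset of $V(H)$ with Hall ratio at most $M^2c$ has size less than $h/m$.}
Let $Z_0$ be the set of heavy vertices. By \ref{degrees} with $q=4ms$, we have $|Z_0|\le h/m$. Apply
\ref{stick} to $Z_0$, obtaining a stick $T$ and a ball, and let $A$ be the small segment of this ball.
Let $F=V(H)\setminus V(H_T)$, and define $D$ from $H,T,A$ as in \ref{linkedball}. Then $|F|\le 2h/m$,
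and $|D|\le h/m$ by \ref{linkedball} and (1). So the set $Z=Z_0\cup N[A]\cup D\cup F$ satisfies
$$|Z|\le h/(16\lambda)+5h/m\le h/(10\lambda).$$
Apply \ref{stick} to $Z$, obtaining a stick $T'$ and a ball $A'$. Let $F'=V(H)\setminus V(H_{T'})$, and
$$Y=(N(A)\cap N(A'))\setminus(F\cup F').$$

\Claim{2}{$|Y|\le h/m$.}
Let $b\in A$. Every $b'\in A'$ belongs to $H_T$ and not to $N[A]\cup D$, and so
$\rho(N(b')\cap N(b)\cap Y)\le(k+\lambda)c$. By tameness applied to $T',A'$ and $N(b)\cap Y$, it
follows that $\rho(N(b)\cap Y)\le K(k+\lambda)c$. This holds for all $b\in A$, and so tameness applied
to $T,A$ and $Y$ gives $\rho(Y)\le K^2(k+\lambda)c\le M^2c$. In view of (1), this proves (2).

\bigskip
Since $A,A'$ are anticomplete, $N(A')\cap Z$ is a subset of $Z_0\cup D\cup F\cup F'\cup Y$, and
therefore has size at most $7h/m$. Hence $|N(A')|\le 10h/m$. But $|A'|>h/2$, and $A'$ is disjoint from
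$N[A]$, which has size at least $h/(16\lambda)$. This contradicts \ref{boundary}, and proves
\ref{tame}.~\bbox

\section{Odd holes}

To establish tameness, we first reduce to the case when each dominated vertex has just one neighbour
that matters. If $A$ is an $s$-ball of $G$ with centre $z$, its {\em levels} are the sets
$L_0,\ldots,L_{s-1}$, where $L_j$ consists of the vertices at distance $j$ from $z$ in $G[A]$.

\begin{thm}\label{private}
Let $A$ be an $s$-ball with levels $L_0,\ldots,L_{s-1}$. Let $Y\subseteq N(A)$ and $t\ge 1$, with
$\rho(N(b)\cap Y)\le t$ for all $b\in A$. Then there exist $j$, and $B\subseteq L_j$, and
$X\subseteq Y$ with $|X|\ge|Y|/(12\lambda st)$, such that
\begin{itemize}
\item each vertex in $X$ has exactly one neighbour in $B$, and none in $L_0\cup\cdots\cup L_{j-1}$; and
\item adjacent vertices in $X$ have different neighbours in $B$.
\end{itemize}
\end{thm}
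\Proof For some $j$, there are at least $|Y|/s$ vertices $y\in Y$ such that $L_j$ is the first level
containing a neighbour of $y$. Apply \ref{unique} to them, with $S(y)=S'(y)=N(y)\cap L_j$. We obtain
$B\subseteq L_j$ such that at least $|Y|/(12\lambda s)$ of them have exactly one neighbour in $B$.
Partition these according to that neighbour. Each part has Hall ratio at most $t$; choose a largest
stable subset of each, and let $X$ be their union. This proves \ref{private}.~\bbox

A set $X\subseteq V(G)$ is {\em privately covered} if there are sets $O,B$, with $O,B,X$ pairwise
disjoint, such that
\begin{itemize}
\item $G[O]$ is non-null and connected, and $O$ is anticomplete to $X$;
\item every vertex in $B$ has a neighbour in $O$; and
\item every vertex in $X$ has exactly one neighbour in $B$, called its {\em parent}, and adjacent
vertices in $X$ have different parents.
\end{itemize}
The set $X$ in \ref{private} is stable if $j=0$, and otherwise it is privately covered, with
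$O=L_0\cup\cdots\cup L_{j-1}$. By applying \ref{private} to each subset of the set $Y$ in the
definition of tameness, we deduce:

\begin{thm}\label{gettame}
Let $R\ge 1$. If every privately covered set in $G$ has Hall ratio at most $R$, then $G$, with any
proper colouring, is $12\lambda sR$-tame.
\end{thm}

Privately covered sets give odd holes as follows.

\begin{thm}\label{close}
Let $X$ be privately covered in $G$, and let $x,y\in X$ be distinct and nonadjacent. Let $P,P'$ be
induced paths of $G[X]$ between $x,y$, with lengths of opposite parity, such that no internal vertex of
$P$ or $P'$ has the same parent as $x$ or $y$. Then some odd hole of $G$ includes $P$ or $P'$.
\end{thm}
\Proof With $O$ as above, there is an induced path $Q$ between $x,y$, each of whose internal vertices
is in $O$ or is the parent of $x$ or $y$. Its interior is anticomplete to the interiors of $P$ and
$P'$. So $P\cup Q$ and $P'\cup Q$ are holes, and one of them is odd. This proves \ref{close}.~\bbox

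\begin{thm}\label{perfect}
If $G$ has no odd hole and $X$ is privately covered in $G$, then $\rho(X)\le\omega(G)$.
\end{thm}
\Proof By the strong perfect graph theorem, it suffices to show that the complement of $G[X]$ has no
odd hole. Suppose it has one, with vertices $v_1,\ldots,v_p$ in order. Since $G$ has no $5$-hole,
$p\ge 7$. Reading subscripts modulo $p$, say $i$ is {\em tied} if $v_i,v_{i+1}$ have the same parent.
Since $v_i,v_{i+2}$ are adjacent in $G$, no two consecutive values are tied, and so fewer than $p/2$
values are tied. Hence we may assume that neither $1$ nor $3$ is tied.

Now $v_2\hbox{-}v_4\hbox{-}v_1\hbox{-}v_3$ and $v_2\hbox{-}v_5\hbox{-}v_3$ are induced paths of $G$.
The only nonadjacent pairs between $\{v_1,v_4,v_5\}$ and $\{v_2,v_3\}$ are $v_1,v_2$ and $v_3,v_4$, and
so none of $v_1,v_4,v_5$ has the same parent as $v_2$ or $v_3$. By \ref{close}, $G$ has an odd hole, a
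contradiction. This proves \ref{perfect}.~\bbox

We can now prove \ref{main}, restated here.

\begin{thm}\label{main2}
Let $n,k\ge 2$, and let $G$ be an $n$-vertex graph with $\omega(G)\le k$ and no odd hole. Then
$\chi(G)\le(k\log n)^{140\log k}$.
\end{thm}
\Proof Let $\ell=3$, $\lambda=\lfloor\log n\rfloor+1$ and $x=k\log n$. Then $2\le k,\lambda\le x$, and
$s=3+800\lambda^3\le x^{13}$. By \ref{perfect} and \ref{gettame}, $G$ is $K$-tame where
$K=12\lambda sk$. Since
$$4mskK=19200\lambda^3s^2k^2\le x^{46},$$
\ref{tame} gives $\rho(G)\le x^{138\log k}$. But $\chi(G)\le 2\rho(G)\log n\le x\rho(G)$. This proves
\ref{main2}.~\bbox

\section{Long odd holes}\label{sec:longodd}

If only long odd holes are excluded, privately covered sets need not induce perfect graphs. Instead we
show that they induce tame ones.

\begin{thm}\label{coveredtame}
Let $G$ have no odd hole of length more than $\ell$, with $\omega(G)\le k$. Let $X$ be privately
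covered in $G$, and let $J$ be $G[X]$ with each vertex coloured by its parent. Then $J$ is
$72\lambda s^2k$-tame.
\end{thm}
\Proof Let $T$ be a stick of $J$, with first vertex $t_0$ and tip $z$, and let $A$ be an $s$-ball of
$J_T$ with centre $z$ and levels $L_0,\ldots,L_{s-1}$. Let $Y\subseteq N(A)\cap V(J_T)$ and $t\ge 1$,
with $\rho(N(b)\cap Y)\le t$ for all $b\in A$. Since the same hypotheses hold for subsets of $Y$, it is
enough to show that $\alpha(Y)\ge|Y|/(72\lambda s^2kt)$.

Apply \ref{private}, obtaining $B\subseteq L_j$ and $Y_1\subseteq Y$ with
$|Y_1|\ge|Y|/(12\lambda st)$. For $y\in Y_1$, let $b(y)$ be its neighbour in $B$, and let $R(y)$ be the
union of $T$ and a shortest path of $J[A]$ from $z$ to $b(y)$. The paths $R(y)$ are induced, have fewer
than $2s$ vertices, and all have the same length $d\ge\ell$. Only the last vertex of $R(y)$ has
neighbours in $Y_1$.

Select each colour independently with probability $1/(2s)$. Let $Y_2$ be the set of $y\in Y_1$ such
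that the colour of $y$ is selected, and no other colour appearing in $R(y)$ is selected. Each
$y\in Y_1$ belongs to $Y_2$ with probability at least $(1-1/(2s))^{2s-1}/(2s)\ge 1/(6s)$, so we may fix
a selection with $|Y_2|\ge|Y_1|/(6s)$.

\Claim{1}{If $y\hbox{-}y'\hbox{-}y''$ is an induced path of $J[Y_2]$, then $y,y''$ have the same
colour.}
Suppose not. Then the colour of $y''$ is selected and differs from those of $y$ and $y'$, so it appears
in neither $R(y)$ nor $R(y')$. Since $b(y')$ differs from $b(y)$ and $b(y'')$, extending $R(y')$ by
$y',y''$ gives an induced path $P'$ of length $d+2$. If $b(y)\ne b(y'')$, let $P$ be obtained by
extending $R(y)$ by $y,y',y''$; and otherwise let $P$ be obtained by extending $R(y)$ by $y''$. Then
$P$ is induced, with length $d+3$ or $d+1$. Both $P$ and $P'$ join $t_0$ to $y''$, and none of their
internal vertices has the colour of $t_0$ or of $y''$. By \ref{close}, $G$ has an odd hole of length
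more than $\ell$, a contradiction. This proves (1).

\bigskip
By (1), if $J[Y_2]$ or its complement has an odd hole, then all the vertices of this hole have the same
colour, which is impossible since the colouring is proper. The strong perfect graph theorem now gives
$$\alpha(Y)\ge|Y_2|/k\ge|Y|/(72\lambda s^2kt).$$
This proves \ref{coveredtame}.~\bbox

\noindent{\bf Proof of \ref{mainlongodd}.}\ \ Let $\lambda=\lfloor\log n\rfloor+1$ and
$x=k\ell\log n\ge 6$. Then $k,\lambda\le x/3$ and $m,s\le x^5$, and so
$$4msk\le x^{12},\qquad 72\lambda s^2k\le x^{14},\qquad 12\lambda s\le x^7.$$
By \ref{coveredtame} and \ref{tame}, every privately covered set in $G$ has Hall ratio at most
$x^{78\log k}$. By \ref{gettame}, $G$ is $x^{85\log k}$-tame. A second application of \ref{tame} gives
$\rho(G)\le x^{291\log^2k}$. Since $\chi(G)\le x\rho(G)$, this proves \ref{mainlongodd}.~\bbox

\section{Long holes}

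In \ref{mainlong}, $5$-holes are allowed, so we need a substitute for \ref{degrees}. We use dependent
random choice~\cite{drc}; Fox, Nenadov and Pham~\cite{fnp} use it in a similar way to find induced
bipartite subgraphs.

\begin{thm}\label{dense}
Let $q\ge 1$, and let $H$ be a non-null $(k,c)$-graph with $h\ge q^3(2k)^{3\ell^2}c\,\alpha(H)$. If at
least $h/q$ vertices have degree at least $h/q$, then $H$ has a hole of length $2\ell$.
\end{thm}
\Proof Let $d=c\,\alpha(H)$ and $\theta=1/(2k)\le 1/4$. For $X\subseteq V(H)$, say a vertex $u$ is
{\em dense to $X$} if fewer than $\theta|X|$ vertices of $X\setminus\{u\}$ are nonadjacent to $u$.

\Claim{1}{If $|X|\ge 4kd$, then at most $d$ vertices are dense to $X$.}
Otherwise there is a clique of such vertices with size more than $k/2$. It has at least
$|X|-k(\theta|X|+1)>d$ common neighbours. But the set of common neighbours has clique number less than
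$k/2$, and so has size at most $d$. This proves (1).

\Claim{2}{Let $X_1,\ldots,X_\ell\subseteq V(H)$ each have size at least $4k\ell d\theta^{-\ell}$. Then
at least a fraction $\theta^{\ell^2}$ of the sequences in $X_1\times\cdots\times X_\ell$ have distinct,
pairwise nonadjacent terms.}
For $i=1,\ldots,\ell$ in turn, choose a vertex in $X_i$ that is dense to none of
$X_{i+1},\ldots,X_\ell$, and then remove it and its neighbours from these sets. At step $i$, each of
$X_i,\ldots,X_\ell$ retains at least a fraction $\theta^{i-1}$ of its original vertices, and by (1) at
least half of the vertices remaining in $X_i$ may be chosen. Since
$\prod_{i=1}^{\ell}(\theta^{i-1}/2)\ge\theta^{\ell^2}$, this proves (2).

\bigskip
Let $\gamma=\theta^{\ell^2}/(2\ell q^3)$. Since $8k\ell^2\le\theta^{-\ell-1}$ and
$\ell^2+3\ell+1\le 3\ell^2$, the hypothesis implies that
$$h/q\ge\theta^\ell\gamma h\ge 4k\ell d\theta^{-\ell}.$$
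Say an ordered pair of vertices is {\em poor} if they have fewer than $\gamma h$ common neighbours.
Summed over all vertices $w$, the number of poor pairs in $N(w)$ is at most $\gamma h^3$. So there is a
vertex $w$ such that $U=N(w)$ has size at least $h/q$ and contains at most
$\gamma qh^2\le\gamma q^3|U|^2$ poor pairs.

Choose $u_1,\ldots,u_\ell\in U$ uniformly and independently, and let $u_{\ell+1}=u_1$. By (2), with
probability at least $\theta^{\ell^2}$ the vertices $u_1,\ldots,u_\ell$ are distinct and pairwise
nonadjacent. The probability that some pair $(u_i,u_{i+1})$ is poor is at most
$\ell\gamma q^3=\theta^{\ell^2}/2$.

Let $X_i$ be the set of common neighbours of $u_i,u_{i+1}$ that are distinct from and nonadjacent to
the other $\ell-2$ chosen vertices. Condition on $u_i,u_{i+1}$, suppose this pair is not poor, and
reveal the other vertices one at a time. Each leaves at least a fraction $\theta$ of the current set of
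candidates for $X_i$, unless it is dense to that set. So by (1), the probability that
$|X_i|<\theta^\ell\gamma h$ is at most $\ell d/|U|$. Since
$$\ell^2d/|U|\le\ell^2\theta^{3\ell^2}<\theta^{\ell^2}/2,$$
we can choose $u_1,\ldots,u_\ell$, distinct and pairwise nonadjacent, with
$|X_i|\ge\theta^\ell\gamma h$ for each $i$. By (2) there are distinct, pairwise nonadjacent vertices
$x_i\in X_i\;(1\le i\le\ell)$. Then $u_1,x_1,\ldots,u_\ell,x_\ell$ are the vertices of a hole. This
proves \ref{dense}.~\bbox

\begin{thm}\label{longstep}
Let $G$ be a $(k,c)$-graph with no hole of length more than $\ell$. Then
$\rho(G)\le 2(2ms)^3(2k)^{3\ell^2}c$.
\end{thm}
\Proof Suppose not, and let $H$ be as in \ref{expander}. Let $Z$ be the set of heavy vertices of $H$.
By \ref{dense} with $q=2ms$, we have $|Z|\le h/m$. Apply \ref{ball} to $Z$, and let $A$ be the small
segment of the resulting ball. Then apply \ref{lollipop} with $W=N[A]$, obtaining a lollipop $(A',T)$.
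The first vertex $t_0$ of $T$ is in $N(A)$, and all other vertices of $A'\cup V(T)$ are outside $N[A]$.

At most $3h/m$ vertices of $N(A')$ lie outside $W\setminus N[T]$, while $|N(A')|>12h/m$ by
\ref{boundary}. So there exists $y\in(N(A')\cap W)\setminus N[T]$; and $y\in N(A)$, since $A,A'$ are
anticomplete. Take an induced path from the last vertex of $T$ to $y$ with interior in $A'$, and an
induced path from $y$ to $t_0$ with interior in $A$. Together with $T$, these form a hole of length
more than $\ell$, a contradiction. This proves \ref{longstep}.~\bbox

\noindent{\bf Proof of \ref{mainlong}.}\ \ Let $\lambda=\lfloor\log n\rfloor+1$ and $x=k\log n$. Then
$s\le x^{\ell+13}$ and $2ms\le x^{\ell+25}$, so
$$2(2ms)^3(2k)^{3\ell^2}\le x^{6\ell^2+3\ell+76}\le x^{16\ell^2-1}.$$
By \ref{longstep} and \ref{halve}, $\chi(G)\le x\rho(G)\le x^{16\ell^2\log k}$. This proves
\ref{mainlong}.~\bbox

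\end{document}
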